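\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\rr{\mathbb R}
\def\ee{\mathbb E}
\def\eps{\varepsilon}
\def\cR{\mathcal R}

\begin{document}

\title[Two-sided heat kernel bounds for semiconvex potentials]{Two-sided heat kernel bounds with sharp exponent for semiconvex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We estimate the heat kernel of $\Delta-\nabla U\cdot\nabla$ on $\rr^d$ from above and from below, assuming only that the Hessian of $U$ is bounded below. Apart from an explicit prefactor, the kernel equals $\exp(-A+O(d+\sqrt{dA}))$, where $A$ is the symmetrised Freidlin-Wentzell action. The implied constant does not depend on the dimension, and for convex $U$ it is universal and valid for all times. The order of the remainder is optimal. As an application we sharpen the non ultracontractive upper bound of Bolley, Guillin and Wang, and remove two of its hypotheses.
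\end{abstract}

\bigskip

On a complete Riemannian manifold with nonnegative Ricci curvature, the heat kernel $p_t(x,y)$ lies between constant multiples of the two functions
\begin{equation}\label{liyau}
\frac{1}{\sqrt{\mu(B(x,\sqrt t))\,\mu(B(y,\sqrt t))}}\,\exp\Big(-\frac{d(x,y)^2}{(4\pm\eps)t}\Big),
\end{equation}
where $\mu$ is the volume measure and $\eps>0$ is arbitrarily small. This theorem of P.~Li and S.-T.~Yau~\cite{li-yau} uses a curvature hypothesis alone, and its two exponents agree as $\eps\to0$.

Consider now the operator $L=\Delta-\nabla U\cdot\nabla$ on $\rr^d$, and let $p_t(x,y)$ be its heat kernel with respect to $d\mu=e^{-U}dx$. The part of the Ricci curvature is played by the Hessian of~$U$. When the Hessian is bounded below, the upper half of~\eqref{liyau} survives for bounded times, by work of F.-Z.~Gong and F.-Y.~Wang~\cite{gong-wang}; see also~\cite{wu-wu}, and~\cite{tamanini} for metric measure spaces and for comments on the lack of lower bounds. The lower half does not survive. Already for $U(x)=a\cdot x$ the kernel carries a factor $e^{-t|a|^2/4}$, which distances and measures of balls do not account for.

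\smallskip

Weighted Nash or super-Poincar\'e inequalities~\cite{bbgm,wang02} capture part of this extra decay, and they apply to semigroups which are not ultracontractive. Along these lines F.~Bolley, A.~Guillin and X.~Wang proved the following~\cite[Th.~5]{bgw}. Let $\mu$ be a probability measure, let the Hessian of $U$ be bounded below, and suppose that
\begin{gather}
\nabla U(x)\cdot x\geq |x|^\alpha/c-c,\label{H1}\\
\sup\big(\Delta U-|\nabla U|^2/2\big)<+\infty,\label{H2}\\
|\nabla U(x)|\leq c\,(1\vee|x|^\delta)\label{H3}
\end{gather}
with $\alpha>1$ and $c,\delta>0$. Then for all $\beta\in\rr$ and $\eps>0$ there is $C$ such that
\begin{equation}\label{bgw}
p_t(x,y)\leq\frac{C}{t^q}\,\frac{e^{(U(x)+U(y))/2}}{(1+|x|^2)^{\beta/2}(1+|y|^2)^{\beta/2}}\,e^{-\frac{|x-y|^2}{4(1+\eps)t}},\qquad 0<t\leq1,
\end{equation}
where, with $\beta_+=\beta\vee0$,
\begin{equation}\label{qbgw}
q=\frac{2\beta_++d\,[\delta\vee(\alpha-1)]}{2(\alpha-1)}\cdot
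\end{equation}

\smallskip

Two-sided bounds are available in two directions. First, $-L$ is conjugate to the Schr\"odinger operator $-\Delta+Q$ with $Q=|\nabla U|^2/4-\Delta U/2$. For nonnegative confining potentials $Q$ which are comparable to a regular radial profile, X.~Chen and J.~Wang~\cite{chen-wang} and M.~Baraniewicz and K.~Kaleta~\cite{bk} have obtained global upper and lower bounds. Second, if $\nabla U$ is globally Lipschitz, or Lipschitz at large scales, the transition density lies between two Gaussians centred on the deterministic flow, by F.~Delarue and S.~Menozzi~\cite{dm} and S.~Menozzi, A.~Pesce and X.~Zhang~\cite{mpz}. In all four papers the constants in the upper and lower exponents differ, so that the exponent is determined up to a factor only. Action functionals have been used in kernel estimates by Li and Yau~\cite{li-yau} under conditions on the derivatives of $Q$, by J.~Norris and D.~Stroock~\cite{norris-stroock} for bounded coefficients, and by X.~Dai and J.~Yan~\cite{dai-yan} for Witten Laplacians under tameness conditions.

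\bigskip

We show here that a lower bound on the Hessian is by itself enough for a two-sided estimate with matching exponents. No growth, symmetry or confinement is required of $U$, and $Q$ may be unbounded below. Two changes have to be made in~\eqref{liyau}: the squared distance is replaced by the action of the Freidlin-Wentzell theory~\cite{fw}, and the balls are cut by sublevel sets of $U$. Although there is no small parameter, the error in the exponent is only of the order of the square root of the action, and this order is attained. We then return to~\eqref{bgw}. We prove that a bound of this form follows from~\eqref{H1} without~\eqref{H2} and~\eqref{H3}, and that under~\eqref{H1} and~\eqref{H2} it holds with $\eps=0$, with an exponent $q$ free of $\delta$, and with stretched exponential weights.

The proof does not go through Nash inequalities. It rests on two known tools, Wang's dimension-free Harnack inequality~\cite{wang97} and the variational formula of M.~Bou\'e and P.~Dupuis~\cite{boue-dupuis}. The former was applied to kernel bounds in~\cite{gong-wang}. Stochastic control was applied to them in~\cite{sheu,dm}, and through the Bou\'e-Dupuis formula in~\cite{mpz}. That semiconvexity should suffice was suggested to us by the stability theorem of L.~Ambrosio, A.~Baradat and Y.~Brenier~\cite{abb} for the same action. The main obstacle is that both tools give regularity in the starting point of the process and none in its end point. We get around it by using reversibility to exchange the two points at the middle of the time interval.

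\bigskip

Throughout, $U$ is a $C^2$ function on $\rr^d$ with $\nabla^2U\geq-K$ for some $K\geq0$; the measure $\mu$ may be infinite. The equation $dX_s=\sqrt2\,dB_s-\nabla U(X_s)\,ds$ then has a unique global solution, and its Markov semigroup $(P_t)_{t\geq0}$ is symmetric in $L^2(\mu)$. By classical parabolic regularity, $P_t$ has a positive, continuous and symmetric density $p_t(x,y)$ with respect to $\mu$. General background can be found in~\cite{bgl}.

\begin{definition}\label{defi}
For $t>0$ and $x,y\in\rr^d$, the \emph{action} is
$$
A_t(x,y)=\inf\ \frac14\int_0^t\big(|\dot\gamma_s|^2+|\nabla U(\gamma_s)|^2\big)\,ds,
$$
where the infimum runs over absolutely continuous paths with $\gamma_0=x$ and $\gamma_t=y$. The \emph{local volume} $v_t(x)$ is the Lebesgue measure of the set
$$
D_t(x)=\big\{z\in\rr^d:\ |z-x|^2\leq d\,t,\ \ U(z)\leq U(x)+d\big\}.
$$
\end{definition}

The action is symmetric in $x$ and $y$, and by the Cauchy-Schwarz inequality
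\begin{equation}\label{Abasic}
|x-y|^2\leq4t\,A_t(x,y),\qquad |U(x)-U(y)|\leq2A_t(x,y).
\end{equation}

Here is the main result.

\begin{theorem}\label{main}
Define $\cR_t(x,y)$ by
$$
p_t(x,y)=\frac{e^{(U(x)+U(y))/2}}{\sqrt{v_t(x)\,v_t(y)}}\,\exp\big(-A_t(x,y)+\cR_t(x,y)\big).
$$
For every $\tau\geq0$ there is a constant $C$, depending on $\tau$ only and not on $d$ or $U$, such that
$$
|\cR_t(x,y)|\leq C\,\Big(d+\sqrt{d\,A_t(x,y)}\Big)
$$
for all $x,y\in\rr^d$ and all $t>0$ with $Kt\leq\tau$. In particular, if $U$ is convex, this holds for all $t>0$ with a universal constant.
\end{theorem}

Thus for every $\eps\in(0,1)$ the exponential lies between $e^{-(1+\eps)A_t-Cd/\eps}$ and $e^{-(1-\eps)A_t+Cd/\eps}$, in analogy with~\eqref{liyau}. The square root cannot be replaced by anything of smaller order:

\begin{proposition}\label{optimal}
For every $d\geq2$ there are $C^2$ potentials $U$ on $\rr^d$ with $\nabla^2U\geq-1$ for which $A_1(0,0)$ is arbitrarily large and
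$$
\cR_1(0,0)\leq-\frac1{1200}\sqrt{d\,A_1(0,0)}.
$$
\end{proposition}

\begin{remark}\label{rem-gauss}
Gaussian examples, in which $A_t(0,0)=0$, explain the other features of the statement. For $U=a|x|^2/2$ and large $a$, the kernel $p_1(0,0)$ is of order $a^{d/2}$, so $v_t$ cannot be replaced by $t^{d/2}$ uniformly in $U$. The values of $\cR_t(0,0)$ for $U=0$ and for $U=|x|^2/2$, $t\to+\infty$, differ by $d\log2$, so the term $d$ is needed. For $U=-|x|^2/2$ one has $\cR_t(0,0)\sim-d\,t$ as $t\to+\infty$, so the constant must depend on $\tau$.
\end{remark}

For a fixed potential, a condition weaker than~\eqref{H2} restores the Euclidean prefactor.

\begin{corollary}\label{coro-eucl}
Suppose that
\begin{equation}\label{H2weak}
\Delta U\leq\kappa\,(1+|\nabla U|^2)
\end{equation}
for some $\kappa\geq0$. Then there is $C=C(d,K,\kappa)$ such that, for all $0<t\leq1$ and $x,y\in\rr^d$,
$$
\Big|\log\big(t^{d/2}p_t(x,y)\big)-\frac{U(x)+U(y)}2+A_t(x,y)\Big|\leq C\,\Big(1+\sqrt{A_t(x,y)}\Big).
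$$
\end{corollary}

Upper bounds on the kernel now reduce to lower bounds on the action. We replace~\eqref{H1} by the weaker condition
\begin{equation}\label{H1weak}
\liminf_{|x|\to+\infty}|x|^{1-\alpha}\,|\nabla U(x)|>0,
\end{equation}
still with $\alpha>1$, and we set
$$
M_t(x,y)=\min\big\{t\,R^{2\alpha-2},\,R^\alpha\big\},\qquad R=|x|\vee|y|.
$$

\begin{corollary}\label{coro-bgw}
Under~\eqref{H1weak} there are $C,c>0$ such that, for all $0<t\leq1$ and $x,y\in\rr^d$,
\begin{equation}\label{stretched}
p_t(x,y)\leq C\,\frac{e^{(U(x)+U(y))/2}}{\sqrt{v_t(x)\,v_t(y)}}\,\exp\Big(-\frac{|x-y|^2}{4t}+C\,\frac{|x-y|}{\sqrt t}-c\,M_t(x,y)\Big).
\end{equation}
Moreover~\eqref{bgw} holds for all $\beta\in\rr$ and $\eps>0$ in each of the following cases:
\begin{itemize}
\item[(a)] $U$ is bounded below, as is the case under~\eqref{H1}, and $q=d/2+(d+\beta_+)/(\alpha-1)$;
\item[(b)] \eqref{H3} holds and $q$ is given by~\eqref{qbgw};
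\item[(c)] \eqref{H2weak} holds and $q=d/2+\beta_+/(\alpha-1)$.
\end{itemize}
\end{corollary}

By (b), hypothesis~\eqref{H2} can simply be deleted from the theorem of~\cite{bgw}. By (c), one may delete~\eqref{H3} instead, and the exponent is then smaller than~\eqref{qbgw} whenever $\delta>\alpha-1$. By (a), both may be deleted if the exponent is changed. When~\eqref{H2} is kept, a short separate argument also gives the exact Gaussian factor.

\begin{proposition}\label{exact}
Under~\eqref{H2} and~\eqref{H1weak} there are $C,c>0$ such that, for all $0<t\leq1$ and $x,y\in\rr^d$,
$$
p_t(x,y)\leq\frac{C}{t^{d/2}}\,e^{(U(x)+U(y))/2}\,\exp\Big(-\frac{|x-y|^2}{4t}-c\,M_t(x,y)\Big).
$$
In particular~\eqref{bgw} holds with $\eps=0$ and $q=d/2+\beta_+/(\alpha-1)$.
\end{proposition}

\begin{example}\label{ex-alpha}
Let $U(x)=(1+|x|^2)^{\alpha/2}$ with $\alpha>1$, the model case of~\cite{bbgm,bgw,wang02}. The constant path gives $A_t(x,x)\leq t|\nabla U(x)|^2/4$. By Corollary~\ref{coro-eucl}, therefore, $p_t(x,x)\geq c\,t^{-d/2}e^{U(x)}$ for $|x|\leq t^{-1/(2\alpha-2)}$, and the exponent $q$ in Corollary~\ref{coro-bgw}(c) and Proposition~\ref{exact} cannot be lowered.

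Let now $\alpha<2$, $t\leq1$ and $|x|$ be large. A loop at $x$ which costs less than the constant one has maximal distance $r\leq t|\nabla U(x)|\leq|x|/2$ from $x$. Four times its cost is then at least $r^2/t+t|\nabla U(x)|^2-Ctr|x|^{2\alpha-3}$. Minimising in $r$ we find
$$
p_t(x,x)=t^{-d/2}\exp\Big(U(x)-\frac t4\,|\nabla U(x)|^2+O\big(1+\sqrt t\,|x|^{\alpha-1}+t^3|x|^{4\alpha-6}\big)\Big).
$$
\end{example}

\begin{example}\label{ex-new}
Let $U$ be a convex $C^2$ function on $\rr$ such that $U'(x)-x\log(2+x^2)$ is bounded and $U''(n)\geq n^3$ for all integers $n\geq1$. The drift is superlinear and $Q$ is unbounded below, so none of~\cite{bk,bgw,chen-wang,dm,mpz} applies. Theorem~\ref{main} holds for all $t>0$.

In another direction, let $U(x)=\sum_i(x_i^2-1)^2+\sum_{i<j}a_{ij}(x_i-x_j)^2$ with $a_{ij}\geq0$. Here $K=4$, so for $t\leq1$ the constant in Theorem~\ref{main} depends neither on the number of sites nor on the couplings.
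\end{example}

\begin{remark}\label{rem-limits}
Theorem~\ref{main} locates the exponent up to $O(d+\sqrt{dA_t})$ and no further. When $A_t(x,y)$ and $(U(x)+U(y))/2$ nearly cancel, as for an ultracontractive semigroup at fixed $t$ and large $x=y$, it does not recover the known uniform bounds. Also, the potentials of Proposition~\ref{optimal} are not convex and have $\mu(\rr^d)=+\infty$. We do not know the optimal order of the remainder for convex $U$, or for $d=1$.
\end{remark}

\bigskip

We now prove the statements in the order in which they were made.

\medskip

\noindent
{\bf Notation.} The Lebesgue measure of a set $D$ is $|D|$, and $\Vert\cdot\Vert_r$ is the norm of $L^r(\mu)$. We shall use two published results. Wang's Harnack inequality (\cite{wang97}, \cite[Th.~5.6.1]{bgl}) states that, if $\nabla^2U\geq-K$, then for all Borel $f\geq0$, $r>1$, $t>0$ and $z,w\in\rr^d$,
\begin{equation}\label{wang}
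(P_tf(z))^r\leq P_t(f^r)(w)\,\exp\Big(\frac{r}{r-1}\,\frac{K\,|z-w|^2}{2(1-e^{-2Kt})}\Big),
\end{equation}
the last fraction being read as $|z-w|^2/(4t)$ if $K=0$. The Bou\'e-Dupuis formula~\cite{boue-dupuis} states that, for a standard Brownian motion $B$ and a bounded Borel function $H$ on $C([0,1],\rr^d)$,
\begin{equation}\label{bd}
\log\ee\,e^{H(\sqrt2B)}=\sup_u\ \ee\Big[H\Big(\sqrt2B+\int_0^\cdot u_s\,ds\Big)-\frac14\int_0^1|u_s|^2ds\Big],
\end{equation}
where $u$ runs over progressively measurable processes with $\ee\int_0^1|u_s|^2ds<+\infty$.

\bigskip

\noindent
{\bf Proof of Theorem \ref{main}.} Let $\ell=\sqrt{t/2}$. For the potential $U(\ell\,\cdot)$, the kernel, the local volume and the action at time $2$ are $\ell^dp_t(\ell x,\ell y)$, $\ell^{-d}v_t(\ell x)$ and $A_t(\ell x,\ell y)$, and the Hessian is at least $-Kt/2$. So we may assume that $t=2$ and $K=\tau/2$, and we write $D=D_2$ and $v=v_2$.

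In this proof $\eps\in(0,1/3]$ and $\lambda\geq1$ are parameters. The letter $C$ denotes constants which depend on $K$ only, and in particular not on $d$, $\eps$ or $\lambda$. We put $\theta=(1-\eps)/(1+\eps)$, so that
$$
\tfrac12\vee(1-2\eps)\leq\theta\leq1,\qquad \theta^{-1}\leq1+3\eps.
$$

\medskip

{\bf 1. Three preliminary estimates.}

\smallskip

{\bf 1.1. Local volumes.} Let $\rho(w,z)=|z-w|^2+(U(z)-U(w))_+$. We claim that for all $z$ and $w$
\begin{equation}\label{vol}
v(z)\leq v(w)\,e^{\eps\rho(w,z)+Cd/\eps},\qquad\int e^{-\eps\rho(w,z)}\,dz\leq v(w)\,e^{Cd/\eps}.
\end{equation}
Let $h\geq d$ and $\eta=d/((1+K)h)$. If $\rho(w,z)\leq h$, then $|\eta(z-w)|^2\leq d$ and, by semiconvexity,
$$
U(w+\eta(z-w))\leq U(w)+\eta\,(U(z)-U(w))+\frac K2\,\eta\,|z-w|^2\leq U(w)+d.
$$
So the homothety with centre $w$ and ratio $\eta$ maps $\{\rho(w,\cdot)\leq h\}$ into $D(w)$. Applying $ab\leq e^{a+b}$ to $a=\eps h/(2d)$ and $b=2(1+K)/\eps$, whose product is $1/\eta$, we obtain
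$$
|\{\rho(w,\cdot)\leq h\}|\leq v(w)\,e^{\eps h/2+Cd/\eps}.
$$
This also holds for $0\leq h\leq d$, since the set is then contained in $D(w)$. The first bound in~\eqref{vol} follows because $D(z)\subset\{\rho(w,\cdot)\leq2\rho(w,z)+5d\}$. The second follows by integration against $\eps e^{-\eps h}dh$.

\medskip

{\bf 1.2. The control problem.} Let
\begin{equation}\label{defI}
I(z,w)=\inf\ \frac14\int_0^1|\dot\gamma_s+\nabla U(\gamma_s)|^2ds=A_1(z,w)+\frac{U(w)-U(z)}2,
\end{equation}
the infimum being over paths from $z$ to $w$. Then
\begin{equation}\label{Ibasic}
0\leq I(z,w)\leq2A_1(z,w),\qquad I(z,w)-I(w,z)=U(w)-U(z).
\end{equation}

We first show that $I$ is regular in its first variable:
\begin{equation}\label{Ilip}
\big|\sqrt{I(z',w)}-\sqrt{I(z,w)}\big|\leq\frac{1+K}2\,|z-z'|.
\end{equation}
The argument is a deterministic form of the coupling of~\cite{atw}. Let $\gamma$ go from $z$ to $w$, let $z'\neq z$, and put $b=(1+K)|z-z'|$. Solve
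$$
\dot\zeta=\nabla U(\gamma)-\nabla U(\gamma+\zeta)-b\,\zeta/|\zeta|,\qquad\zeta_0=z'-z,
$$
until $\zeta$ vanishes, and set $\zeta=0$ afterwards. Up to that time $\frac{d}{ds}|\zeta|\leq K|\zeta|-b$. Hence $|\zeta|$ decreases with speed at least $|z-z'|$, and $\zeta_1=0$. The path $\gamma+\zeta$ goes from $z'$ to $w$, and passing from $\gamma$ to $\gamma+\zeta$ changes $\dot\gamma+\nabla U(\gamma)$ by at most $b$ in norm. The triangle inequality in $L^2(0,1)$ gives~\eqref{Ilip}.

Next we compare $P_1$ with $I$. Let $I_\lambda(z,z')=\inf_w\{I(z,w)+\lambda|z'-w|^2\}$; this function is nonnegative, and upper semicontinuous in $z'$. We claim that for all $z$ and $w$
\begin{gather}
P_1\big(e^{-\lambda|\cdot-w|^2}\big)(z)\geq e^{-I(z,w)-C\lambda d},\label{low}\\
P_1\big(e^{I_\lambda(z,\cdot)}\big)(z)\leq e^{C\lambda d}.\label{up}
\end{gather}
As in the classical proof of the rate of the vanishing viscosity limit (see~\cite{fleming}), we run the same control with and without noise. For every continuous $\chi:[0,1]\to\rr^d$ the equation $X_s=z+\chi_s-\int_0^s\nabla U(X_r)\,dr$ has a unique solution, which depends continuously on $\chi$. Indeed $\nabla U$ is locally Lipschitz, and $Y=X-\chi$ satisfies $Y\cdot\dot Y\leq K|Y|^2+|Y|\,|\nabla U(\chi)|$, which excludes blow-up. For $u$ as in~\eqref{bd}, let $X^u$ and $\gamma^u$ be the solutions driven by $\sqrt2B+\int_0^\cdot u_s\,ds$ and by $\int_0^\cdot u_s\,ds$. The control cancels in $Z=X^u-\gamma^u$, and It\^o's formula gives
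$$
|Z_s|^2\leq\int_0^s\big(2K|Z_r|^2+2d\big)\,dr+2\sqrt2\int_0^sZ_r\cdot dB_r.
$$
By localisation and Gronwall's lemma, $\ee|Z_1|^2\leq2d\,e^{2K}$, whatever $u$ is. By~\eqref{bd}, for bounded Borel $f$,
$$
\log P_1(e^f)(z)=\sup_u\ \ee\Big[f(X^u_1)-\frac14\int_0^1|u_s|^2ds\Big].
$$
For~\eqref{low}, take $f=-\min\{\lambda|\cdot-w|^2,n\}$ and the deterministic control $u=\dot\gamma+\nabla U(\gamma)$, where $\gamma$ is a path of finite cost from $z$ to $w$. Then $\gamma^u=\gamma$ and $f(X^u_1)\geq-\lambda|Z_1|^2$; optimise in $\gamma$ and let $n\to+\infty$. For~\eqref{up}, take $f=\min\{I_\lambda(z,\cdot),n\}$. For every $u$, almost surely,
$$
f(X^u_1)\leq I(z,\gamma^u_1)+\lambda|Z_1|^2\leq\frac14\int_0^1|u_s|^2ds+\lambda|Z_1|^2,
$$
and we again let $n\to+\infty$.

\medskip

{\bf 1.3. Regularity of the kernel in the starting point.} Set
$$
m(y)=e^{-U(y)}v(y),\qquad J(z,y)=-\log\big(m(y)\,p_1(z,y)\big).
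$$
We claim that for all $y$, $z$ and $z'$
\begin{gather}
J(z,y)\geq-C\eps|z-y|^2-Cd/\eps,\label{J1}\\
\theta\,J(z',y)\leq J(z,y)+C\eps|z-y|^2+C\,(d+|z-z'|^2)/\eps.\label{J2}
\end{gather}
Write $P=P_{1/2}$ and $p=p_{1/2}$, and let $r,r'>1$ be conjugate exponents. We integrate~\eqref{wang}, with exponent $r'$, over $w\in D(y)$ against $\mu$. Since $\mu$ is invariant, $\mu(D(y))\geq e^{-d}m(y)$ and $|z-w|^2\leq2|z-y|^2+4d$, we get
$$
(Pf(z))^{r'}\leq m(y)^{-1}\,e^{Cr(d+|z-y|^2)}\,\Vert f\Vert_{r'}^{r'}.
$$
By duality, with $C$ independent of $r$,
\begin{equation}\label{Lr}
\Vert p(z,\cdot)\Vert_r\leq m(y)^{-1+1/r}\,e^{C(r-1)(d+|z-y|^2)}.
\end{equation}
Now~\eqref{J1} follows from $p_1(z,y)\leq\Vert p(z,\cdot)\Vert_{1+\eps}\,\Vert p(y,\cdot)\Vert_{1+1/\eps}$.

For~\eqref{J2} let $f=m(y)\,p(\cdot,y)$, so that $Pf=e^{-J(\cdot,y)}$. By H\"older's inequality and~\eqref{Lr},
$$
P(f^2)(z')\leq m(y)^2\,\Vert p(z',\cdot)\Vert_3\,\Vert p(y,\cdot)\Vert_3^2\leq e^{C(d+|z'-y|^2)}.
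$$
Also $P(f^{1+\eps})\leq(Pf)^{1-\eps}(P(f^2))^\eps$. So~\eqref{wang} with exponent $1+\eps$ yields
$$
-(1+\eps)J(z,y)\leq-(1-\eps)J(z',y)+C\eps\,(d+|z'-y|^2)+C|z-z'|^2/\eps,
$$
which implies~\eqref{J2}.

\medskip

{\bf 2. Reversal at the midpoint.} From now on $x$ and $y$ are fixed. We write
$$
A=A_2(x,y),\qquad\omega=\frac{U(y)-U(x)}2,\qquad T(w)=A_1(x,w)+A_1(w,y).
$$
Then $\inf T=A\geq|\omega|$, so that $0\leq T+\omega\leq2T$, and by~\eqref{defI}
\begin{equation}\label{sumI}
I(y,w)+I(w,x)+2\omega=T(w)+\omega.
\end{equation}
Let also
$$
F=J(\cdot,y),\qquad G=F+U-U(y),\qquad E=-\log\big(m(y)\,p_2(x,y)\big).
$$
Our aim is to show that $E$ is close to $A+\omega$. The semigroup property and the symmetry of $p_1$ give
\begin{equation}\label{FG}
e^{-E}=P_1(e^{-F})(x),\qquad P_1f(y)=\frac1{v(y)}\int f(z)\,e^{-G(z)}\,dz\quad\text{for }f\geq0.
\end{equation}
Thus $F$ describes the process which ends at $y$, and $G$ the process which starts from $y$. By~\eqref{Ibasic} they are linked by the identity
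\begin{equation}\label{reversal}
F(z)+I(x,w)=G(z)+I(w,x)+2\omega+U(w)-U(z).
\end{equation}

All errors will be measured by
$$
S(z,w)=\eps\,T(w)+\frac{d+|z-w|^2}\eps\cdot
$$
We claim that for all $z$ and $w$
\begin{equation}\label{errors}
\max\Big\{\eps|z-y|^2,\ \ |I(z,x)-I(w,x)|,\ \ \log\frac{v(y)}{v(z)},\ \ -F(z),\ \ -G(z)\Big\}\leq C\,S(z,w).
\end{equation}
For the first term, use $|w-y|^2\leq4T(w)$. For the second, use~\eqref{Ilip} and $I(w,x)\leq2T(w)$. For the third, note that by~\eqref{Ibasic} and~\eqref{Ilip}
$$
U(y)-U(z)\leq I(z,y)\leq2I(w,y)+C|z-w|^2\leq4T(w)+C|z-w|^2.
$$
Hence $\eps\rho(z,y)\leq CS(z,w)$, and~\eqref{vol} applies. The last two terms are bounded by~\eqref{J1} and what precedes, since $F(z)=J(z,y)$ and $G(z)=J(y,z)-\log(v(y)/v(z))$.

\medskip

{\bf 3. Upper bound on the kernel.} By~\eqref{FG} and by~\eqref{up} at the point $x$,
\begin{equation}\label{Einf}
E\geq\inf_{z,w}\big\{F(z)+I(x,w)+\lambda|z-w|^2\big\}-C\lambda d.
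\end{equation}
Fix $z$ and $w$. By~\eqref{FG} and by~\eqref{up} at the point $y$,
$$
\int_{D(w)}e^{I_\lambda(y,z')-G(z')}\,dz'\leq v(y)\,e^{C\lambda d}.
$$
Choose $z'\in D(w)$ at which the integrand is at most its mean value, and then $w'$ which realises the infimum defining $I_\lambda(y,z')$ up to $1$. Then
$$
G(z')\geq I(y,w')+\lambda|z'-w'|^2-\log\frac{v(y)}{v(w)}-C\lambda d.
$$
Put $N=|z-w|^2+|z'-w'|^2$ and $S=\eps T(w')+(d+N)/\eps$. As $|z'-w|^2\leq2d$, the squared distance between any two of $z,w,z',w'$ is at most $3(N+2d)$. In particular $S(z,w')$ and $S(w,w')$ are at most $CS$. So~\eqref{errors} bounds each of $\log(v(y)/v(w))$, $|I(w,x)-I(w',x)|$ and $\eps|z-y|^2$ by $CS$. Since $U(z')\leq U(w)+d$, the identities~\eqref{reversal} and~\eqref{sumI} now give
\begin{align*}
F(z')+I(x,w)&\geq G(z')+I(w,x)+2\omega-d\\
&\geq T(w')+\omega+\lambda|z'-w'|^2-CS-C\lambda d.
\end{align*}
Moreover $F(z)\geq\theta F(z')-CS$ by~\eqref{J2}. Using $I(x,w)\geq0$, $\theta\geq1/2$ and $\theta(T+\omega)\geq T+\omega-4\eps T$, we arrive at
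\begin{align*}
F(z)+I(x,w)+\lambda|z-w|^2&\geq\theta\big(F(z')+I(x,w)\big)+\lambda|z-w|^2-CS\\
&\geq T(w')+\omega+\frac\lambda2\,N-C_1S-C_1\lambda d,
\end{align*}
where $C_1\geq3$ depends on $K$ only. Let $\eps\leq1/C_1$ and choose $\lambda=2C_1/\eps$. The terms in $N$ cancel, and $T(w')\geq A$ has the nonnegative coefficient $1-C_1\eps$. So~\eqref{Einf} yields
\begin{equation}\label{Elow}
E\geq A+\omega-C\,(\eps A+d/\eps).
\end{equation}

\medskip

{\bf 4. Lower bound on the kernel.} Let $\lambda\geq1$ be free again, and fix $w$ with $T(w)\leq A+1$. By~\eqref{FG}, by~\eqref{low} at the point $y$, and by~\eqref{vol},
$$
\int e^{-G(z)-\lambda|z-w|^2}dz\geq v(y)\,e^{-I(y,w)-C\lambda d}\geq e^{-I(y,w)-C\lambda d-Cd/\eps}\int e^{-\eps\rho(y,z)}\,dz.
$$
Hence there is a point $z$ at which
$$
G(z)+\lambda|z-w|^2\leq I(y,w)+\eps\rho(y,z)+C\lambda d+Cd/\eps.
$$
Put $N=|z-w|^2$ and $S=S(z,w)$. Since $U(z)-U(y)=G(z)-F(z)$, we have
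$$
\rho(y,z)=|z-y|^2+G(z)-\min\{F(z),G(z)\},
$$
so that $\eps\rho(y,z)\leq\eps G(z)+CS$ by~\eqref{errors}. We move $\eps G(z)$ to the left, divide by $1-\eps$ and use $I(y,w)\leq2T(w)$. This gives
$$
G(z)\leq I(y,w)-\lambda N+CS+C\lambda d.
$$
By~\eqref{reversal}, \eqref{errors} and~\eqref{sumI} it follows that
\begin{equation}\label{goodz}
F(z)+I(x,z)=G(z)+I(z,x)+2\omega\leq T(w)+\omega-\lambda N+CS+C\lambda d.
\end{equation}
On the other hand $F(z')\leq\theta^{-1}F(z)+CS+C|z-z'|^2/\eps$ for all $z'$, by~\eqref{J2} and~\eqref{errors}. We insert this in $e^{-E}=P_1(e^{-F})(x)$ and apply~\eqref{low} at the point $x$, with $C/\eps$ in place of $\lambda$. Together with~\eqref{goodz} and $1\leq\theta^{-1}\leq1+3\eps$, this gives
\begin{align*}
E&\leq\theta^{-1}F(z)+I(x,z)+CS\leq\theta^{-1}\big(F(z)+I(x,z)\big)+CS\\
&\leq T(w)+\omega-\lambda N+C_2S+C_2\lambda d,
\end{align*}
where $C_2\geq1$ depends on $K$ only. With $\lambda=C_2/\eps$ the terms in $N$ cancel, and
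\begin{equation}\label{Eup}
E\leq A+\omega+C\,(\eps A+d/\eps).
\end{equation}

\medskip

{\bf 5. Conclusion.} By the definitions of $E$ and $\cR_2$,
$$
\cR_2(x,y)=A+\omega-E+\frac12\log\frac{v(x)}{v(y)}\cdot
$$
Both $\rho(x,y)$ and $\rho(y,x)$ are at most $10A$ by~\eqref{Abasic}. So~\eqref{vol}, \eqref{Elow} and~\eqref{Eup} show that $|\cR_2(x,y)|\leq C(\eps A+d/\eps)$ for all $\eps\leq1/C_1$. It remains to take $\eps=C_1^{-1}\sqrt{d/(d+A)}$. \hfill$\Box$

\bigskip

\noindent
{\bf Proof of Proposition \ref{optimal}.} Here $C$ denotes numerical constants. For $a>1$ define, on $\rr^2$,
$$
U_a(x)=a\,x_1+(x_1-\arctan x_1)+(x_1+a\,x_2^2)_+^3.
$$
The last term is convex and $C^2$, and the second has second derivative at least $-1$. So $\nabla^2U_a\geq-1$. Moreover $\partial_1U_a\geq a$ everywhere and $\nabla U_a(0)=(a,0)$, whence $A_t(0,0)=a^2t/4$.

We use a Lyapunov function to show that the spectrum of $-L$ lies well above $a^2/4$. Put
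$$
s=\sqrt a\,x_2,\qquad\phi=3\,(x_1+s^2)_+^2,\qquad\eta=1/300,\qquad W=e^{ax_1/2}(1+s^2)^{-\eta}.
$$
Then
$$
-\frac{LW}W=\frac{a^2}4+a\,\Big[\frac{x_1^2}{2(1+x_1^2)}+\Big(\frac12-\frac{4\eta s^2}{1+s^2}\Big)\phi+\frac{2\eta-(2\eta+4\eta^2)s^2}{(1+s^2)^2}\Big].
$$
The first two terms in the bracket are nonnegative. The third is always at least $-\eta$, and it is at least $\eta/2$ if $|s|\leq1/2$. Suppose that $|s|\geq1/2$. If $x_1\leq-1/8$, the first term is at least $1/130\geq2\eta$. If $x_1\geq-1/8$, then $\phi\geq3/64$ and the second term is at least $1/64\geq2\eta$. In all cases
$$
-\frac{LW}W\geq\Lambda:=\frac{a^2}4+\frac a{600}\cdot
$$
For smooth compactly supported $f$, integration by parts gives, as in~\cite{bbcg},
$$
\int|\nabla f|^2d\mu=\int|\nabla(f/W)|^2\,W^2d\mu-\int\frac{LW}W\,f^2d\mu\geq\Lambda\int f^2d\mu.
$$
Such functions form a core for the Dirichlet form, so $P_t$ has norm at most $e^{-\Lambda t}$ on $L^2(\mu)$. With $t_0=a^{-2}$ we deduce that
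$$
p_1(0,0)=\big\Vert P_{(1-t_0)/2}\,p_{t_0/2}(0,\cdot)\big\Vert_2^2\leq e^{-\Lambda(1-t_0)}\,p_{t_0}(0,0)\leq e^{1-\Lambda}\,p_{t_0}(0,0).
$$
The set $D_{t_0}(0)$ contains the centred disc of radius $1/(4a)$, and $A_{t_0}(0,0)=1/4$. So $p_{t_0}(0,0)\leq Ca^2$ by Theorem~\ref{main}, and $p_1(0,0)\leq Ca^2e^{-\Lambda}$.

In dimension $d\geq2$ let $n=\lfloor d/2\rfloor\geq d/3$ and $U(x)=\sum_{i=1}^nU_a(x_{2i-1},x_{2i})$. Then $U(0)=0$, $A_1(0,0)=na^2/4$ and $p_1(0,0)\leq(Ca^2e^{-\Lambda})^n$, while $v_1(0)\leq|B(0,\sqrt d)|\leq C^n$. Hence, for large $a$,
$$
\cR_1(0,0)\leq n\,\Big(C+2\log a-\frac a{600}\Big)\leq-\frac{na}{1200}\cdot
$$
Since $\sqrt{d\,A_1(0,0)}\leq na$, the proposition follows. \hfill$\Box$

\bigskip

\noindent
{\bf Proof of Corollary \ref{coro-eucl}.} Constants now depend on $d$, $K$ and $\kappa$. Let $A=A_t(x,y)$. Clearly $v_t\leq Ct^{d/2}$, so by Theorem~\ref{main} and symmetry it is enough to prove that
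\begin{equation}\label{vlow}
v_t(x)\geq t^{d/2}\,e^{-C(1+\sqrt A)}.
\end{equation}
Let $g=(1+|\nabla U|^2)^{1/2}$. The eigenvalues of $\nabla^2U$ lie between $-K$ and $\Delta U+(d-1)K$. By~\eqref{H2weak} we get $|\nabla g|\leq\kappa_1g^2$ with $\kappa_1=1+\kappa+dK$, that is, $1/g$ is $\kappa_1$-Lipschitz. On the ball with centre $w$ and radius $1/(2\kappa_1g(w))$ we therefore have $g\leq2g(w)$, and so $U\leq U(w)+1$. Consequently
$$
v_t(w)\geq c\,\min\{\sqrt t,\,1/g(w)\}^d\qquad\text{for all }w.
$$
Take a path from $x$ to $y$ in time $t$ with cost at most $A+1$. It contains a point $w$ with $t|\nabla U(w)|^2\leq4(A+1)$, and at this point $v_t(w)\geq c\,t^{d/2}(1+A)^{-d/2}$. By~\eqref{Abasic} applied to a piece of the path, $|w-x|^2/t+|U(w)-U(x)|\leq6(A+1)$. After rescaling, the first bound in~\eqref{vol} thus gives $v_t(w)\leq v_t(x)\,e^{12\eps(A+1)+C/\eps}$. The choice $\eps=(1+A)^{-1/2}/3$ proves~\eqref{vlow}. \hfill$\Box$

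\bigskip

\noindent
{\bf Proof of Corollary \ref{coro-bgw}.} From now on constants may depend on $U$. By symmetry we assume that $|x|=R$. Let $\gamma^0_s=x+s(y-x)/t$, and note that
\begin{equation}\label{segment}
|\gamma^0_s|\geq3R/4\qquad\text{for }0\leq s\leq t/8.
\end{equation}
Writing paths as $\gamma^0+h$ with $h_0=h_t=0$, we have
$$
A':=A_t(x,y)-\frac{|x-y|^2}{4t}=\inf_h\ \frac14\int_0^t\big(|\dot h_s|^2+|\nabla U(\gamma^0_s+h_s)|^2\big)\,ds\geq0.
$$
If $R$ is large, then $|\nabla U(z)|\geq b:=cR^{\alpha-1}$ for $|z|\geq R/2$, by~\eqref{H1weak}. If $|h|<R/4$ on $[0,t/8]$, the integral is at least $b^2t/8$. Otherwise, up to the first time at which $|h|=R/4$, the integrand is at least $2b|\dot h|$, and the integral is at least $bR/2$. Hence $A'\geq cM_t(x,y)-C$ for all values of $R$. Since
$$
-A_t+C\sqrt{A_t}\leq-\frac{|x-y|^2}{4t}+C\,\frac{|x-y|}{\sqrt t}-\frac{A'}2+\frac{C^2}2,
$$
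Theorem~\ref{main} gives~\eqref{stretched}. Under~\eqref{H2weak}, Corollary~\ref{coro-eucl} gives the same bound with $t^{d/2}$ in place of $\sqrt{v_t(x)v_t(y)}$.

To obtain~\eqref{bgw}, we absorb the term $C|x-y|/\sqrt t$ in the Gaussian factor at the price of $\eps$, and we use the elementary inequality
\begin{equation}\label{poly}
(1+R)^k\,e^{-cM_t(x,y)}\leq C_k\,t^{-k/(2\alpha-2)},\qquad k\geq0,\quad0<t\leq1.
\end{equation}
Case (c) follows with $k=2\beta_+$.

In case (b), $D_t(x)$ contains a ball of radius $c\min\{\sqrt t,(1+|x|)^{-\delta}\}$, and likewise for $y$. So $(v_t(x)v_t(y))^{-1/2}\leq C(t^{-d/2}+(1+R)^{d\delta})$, and we use~\eqref{poly} with $k=2\beta_+$ and with $k=2\beta_++d\delta$.

In case (a), semiconvexity and the lower bound on $U$ give $U(x+\eta(z-x))\leq U(x)+C\eta(1+|x|)^2$ for $|z|\leq1$ and $0\leq\eta\leq1$. So $D_t(x)$ contains a ball of radius $\eta=c\sqrt t\,(1+|x|)^{-2}$, and likewise for $y$. Thus $(v_t(x)v_t(y))^{-1/2}\leq Ct^{-d/2}(1+R)^{2d}$, and we use~\eqref{poly} with $k=2\beta_++2d$. \hfill$\Box$

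\bigskip

\noindent
{\bf Proof of Proposition \ref{exact}.} We split according to an exit time, as in~\cite{bk,chen-wang}, and treat the killed kernel by Davies' method~\cite{davies}. By~\eqref{H2} there is $\kappa\geq0$ such that $Q=|\nabla U|^2/4-\Delta U/2\geq-\kappa$. Let $g_t$ be the kernel of $e^{t\Delta}$. The kernel of $-\Delta+Q$ is $k_t(x,y)=e^{-(U(x)+U(y))/2}p_t(x,y)$, and by the Feynman-Kac formula
$$
k_t(x,y)=g_t(x,y)\ \ee\exp\Big(-\int_0^tQ(\gamma^0_r+h_r)\,dr\Big)\leq e^{\kappa t}g_t(x,y),
$$
where $\gamma^0$ is as above and $h_r=\sqrt2\,(1-r/t)\,B_{rt/(t-r)}$ is a Brownian bridge. This settles the case of bounded $R$, so we assume that $|x|=R$ is large.

Let $s=\min\{t,R^{2-\alpha}\}/8$, and let $k^\Omega$ be the Dirichlet kernel of $-\Delta+Q$ in $\Omega=\{|z|>R/2\}$. By~\eqref{segment}, the path $\gamma^0+h$ can leave $\Omega$ by time $s$ only if $\sup_{r\leq s}|h_r|\geq R/4$. This event has probability at most $Ce^{-cR^2/s}\leq Ce^{-cR^\alpha}$. Hence
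\begin{equation}\label{split}
k_t(x,y)\leq Ce^{-cR^\alpha}g_t(x,y)+C\int_\Omega k^\Omega_s(x,z)\,g_{t-s}(z,y)\,dz.
\end{equation}
For $f\in C_c^\infty(\Omega)$, expanding $\int|\nabla f+f\nabla U/4|^2dz\geq0$ and using~\eqref{H1weak} gives
$$
\int\big(|\nabla f|^2+Qf^2\big)\,dz\geq\int\Big(\frac{|\nabla U|^2}{16}+\frac Q2\Big)f^2\,dz\geq\Lambda\int f^2dz,\qquad\Lambda=cR^{2\alpha-2}.
$$
Let $\xi\in\rr^d$, and let $\psi$ be a bounded Lipschitz function with $|\nabla\psi|\leq|\xi|$. Since $\nabla(e^\psi f)\cdot\nabla(e^{-\psi}f)\geq|\nabla f|^2-|\xi|^2f^2$, the semigroup with kernel $e^{\psi(z)-\psi(w)}k^\Omega_r(w,z)$ has norm at most $e^{(|\xi|^2-\Lambda)r}$ on $L^2(\Omega,dz)$. By truncation and Fatou's lemma the same holds for $\tilde k_r(w,z)=e^{\xi\cdot(z-w)}k^\Omega_r(w,z)$. Moreover
$$
\tilde k_r(w,z)\leq e^{(\kappa+|\xi|^2)r}\,g_r(w+2r\xi,z),
$$
so for $r\leq1$ the $L^2$ norm of $\tilde k_r$ in either variable is at most $Cr^{-d/4}e^{|\xi|^2r}$. Writing $s=s/4+s/2+s/4$ we obtain $\tilde k_s(x,z)\leq Cs^{-d/2}e^{|\xi|^2s-\Lambda s/2}$. With $\xi=(z-x)/(2s)$ this reads
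$$
k^\Omega_s(x,z)\leq Ce^{-\Lambda s/2}\,g_s(x,z).
$$
Since $\Lambda s=cM_t(x,y)/8$, inserting this in~\eqref{split} gives the first assertion. The second follows from~\eqref{poly} with $k=2\beta_+$. \hfill$\Box$

\bigskip

\end{document}
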